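\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\rr{{\mathbb R}}
\def\ep{\varepsilon}
\def\tr{\operatorname{tr}}

\title{An approximate superposition theorem of Kolmogorov type with the
least number of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every continuous map $F\colon [0,1]^n\to\rr^N$ is a uniform
limit of sums
$$\sum_{q=1}^{2n-1}\gamma_q(u_q(x)),$$
where the $u_q$ are continuous real functions and the $\gamma_q$ are
continuous curves. For $n\ge 2$ and large $N$, the number $2n-1$ cannot be
lowered. The least width of Kolmogorov--Arnold networks that approximate all
continuous maps with $n$ inputs and arbitrarily many outputs is exactly $2n-1$.
As a consequence, Kolmogorov's formula for a single real function needs at
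least $2n-3$ terms, even if the inner functions may depend on the function and
only approximation is required.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: 26B40, 41A63, 55R80}}
\insert\footins{\footnotesize{Key words: Kolmogorov superposition theorem,
Kolmogorov--Arnold network, minimal width}}

\section{Introduction and main results}
Put $I=[0,1]$. Kolmogorov \cite{Ko} constructed continuous functions
$\phi_{q,p}$ of one variable such that every $f\in C(I^n)$ equals
\begin{equation}\label{e1}
\sum_{q=1}^m g_q\bigl(\phi_{q,1}(x_1)+\ldots+\phi_{q,n}(x_n)\bigr)
\end{equation}
with $m=2n+1$ and suitable $g_q\in C(\rr)$. Kahane \cite{Ka} gave a proof by
category, and Laczkovich \cite{L} carried that proof over to bounded functions
on $\rr^n$, with a larger $m$.

Lower bounds for $m$ have mostly concerned inner functions fixed in advance.
After results of Doss \cite{D} and Bassalygo \cite{B} for the square,
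Sternfeld \cite{S} proved the following: if $n\ge 2$, and
$u_1,\ldots,u_m\in C(I^n)$ are such that every $f\in C(I^n)$ equals some sum
$\sum g_q\circ u_q$, then $m\ge 2n+1$; see also \cite{Le}. For fixed
continuously differentiable $u_q$ these sums are not even dense, whatever $m$
is \cite{VH}. These theorems leave open how many terms are needed if the inner
functions may be chosen after $f$ and uniform approximation is allowed.
Arnold \cite{A} showed that one term in \eqref{e1} is not enough.

The same question arises for Kolmogorov--Arnold networks \cite{Li}. By a
\emph{superposition with $m$ terms} we mean a map
$\sum_{q=1}^m\gamma_q\circ u_q$ from $I^n$ to $\rr^N$, where the \emph{inner
map} $u=(u_1,\ldots,u_m)\colon I^n\to\rr^m$ and the curves
$\gamma_q\colon\rr\to\rr^N$ are continuous. A \emph{layer} is a map
$\rr^a\to\rr^b$ of the form $x\mapsto\sum_{p=1}^a\ell_p(x_p)$, with continuous
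$\ell_p\colon\rr\to\rr^b$. A \emph{network} is a composition of two or more
layers, and its \emph{width} is the largest dimension of an intermediate
space. Thus a network of width at most $m$, restricted to $I^n$, is a
superposition with $m$ terms.

By Kolmogorov's theorem, width $2n+1$ suffices for every continuous map
$I^n\to\rr^N$, regardless of $N$. By the Borsuk--Ulam theorem, the identity of
$I^n$ cannot be approximated with width less than $n$. The minimal width of
ordinary neural networks has been studied extensively (see \cite{HS} and
\cite{P}), but for the networks above we know of no bounds better than these
two. We determine the exact value.

\begin{theorem}\label{t1}
Let $n\ge 2$.
\begin{enumerate}[{\rm(i)}]
\item For every $N$, every continuous $F\colon I^n\to\rr^N$ is a uniform limit
of networks of width $2n-1$. The number of layers depends only on $n$.
\item There are an integer $N$ and a polynomial map $F\colon I^n\to\rr^N$ that
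is not a uniform limit of superpositions with $2n-2$ terms.
\end{enumerate}
\end{theorem}

Applying (ii) coordinatewise, we obtain a counterpart of Sternfeld's theorem:
{\it for any $u_1,\ldots,u_{2n-2}\in C(I^n)$, the sums $\sum g_q\circ u_q$ fail
to be dense in $C(I^n)$.} In the other direction, the proof of (i) shows that
{\it every $f\in C(I^2)$ is a uniform limit of functions
$\sum_{q=1}^3 g_q(x+s_q(y))$} with continuous $g_q$ and $s_q$.

Theorem \ref{t1} also answers the question about formula \eqref{e1} up to an
additive constant. Let $\Sigma_m\subset C(I^n)$ be the set of all functions
\eqref{e1}, where both the $g_q$ and the $\phi_{q,p}$ are arbitrary continuous
functions.

\begin{theorem}\label{t2}
Let $n\ge 3$ and $m\le 2n-4$. Then $\Sigma_m$ is nowhere dense in $C(I^n)$,
and its closure does not contain the function
$$f_0(x)=\exp\left(\sum_{p=1}^{n-1}x_p\,x_n^{\pi^p}\right).$$
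\end{theorem}

So the least $m$ for which $\Sigma_m$ is dense, and the least $m$ for which
$\Sigma_m=C(I^n)$, both lie between $2n-3$ and $2n+1$. We know of no earlier
lower bound for them that grows with $n$. We have not determined these two
numbers exactly.

Our construction resembles the approximation step in \cite[Lemma 3.1]{L},
whose ingredients go back to \cite{Ko} and \cite{Ka}. There the inner functions
are staircases with staggered gaps. Their values on the steps label small
boxes, and the outer function stores the values of $f$ under these labels. In a
gap an inner function runs through wrong labels. The resulting error is
outweighed by the other terms and then removed by iteration. We also use
staggered staircases and labels, but cancel this error by two auxiliary
terms, which serve all the gaps in turn. Hence each new variable costs at most
two terms. Read upwards from $n=1$, this fact gives (i). Read downwards, it
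reduces (ii) to the case when $n$ is a power of two.

That case is topological. The manifolds of Lemma \ref{l2} are familiar from
the theory of configuration spaces and from Gromov's waist theorem \cite{G}.
Their cohomological properties are, in essence, those used by Cohen and Handel
\cite{CH} and Chisholm \cite{C} for regular embeddings; see \cite{BC}. We
include a proof.

Sections 2--4 contain the proof of Theorem \ref{t1}, and Theorem \ref{t2} is
deduced in Section 5.

\section{Preliminaries}
The Euclidean norm is denoted by $|\cdot|$ and the supremum norm by
$\|\cdot\|$. Continuous functions given on a closed interval are extended
continuously to $\rr$ when necessary. A set $U$ of continuous maps
$I^n\to\rr^m$ is called \emph{sufficient} if, for every $N$, the superpositions
whose inner map belongs to $U$ are dense in $C(I^n,\rr^N)$.

Cohomology is taken with coefficients mod $2$. Vector bundles are real,
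$w=1+w_1+w_2+\ldots$ is the total Stiefel--Whitney class, and $M$ and $Y$ denote
closed connected smooth manifolds. We use three standard facts; see \cite{MS}
and \cite{Hu} for the first two, and \cite{SE} and \cite[Chapter IV]{AM} for
the third.

\begin{enumerate}[{\rm(T1)}]
\item We have $w(W\oplus W')=w(W)w(W')$. Let $W$ be a bundle of rank $r$ over
$M$. If $W$ has a continuous section without zeros, then $w_r(W)=0$. If
$r=\dim M$ and $W$ has a smooth section with exactly one zero, and this zero is
transversal, then $w_r(W)\ne 0$.

\item Let $V$ be a Euclidean bundle of rank $r$ over $M$, with unit sphere
bundle $S(V)$ and projective bundle $\mathbb P(V)=S(V)/\pm 1$. Let $L$ be the
tautological line bundle over $\mathbb P(V)$, and put $t=w_1(L)$. Then
$H^*(\mathbb P(V))$ is a free $H^*(M)$-module with basis $1,t,\ldots,t^{r-1}$,
and $\sum_{i=0}^r w_i(V)t^{r-i}=0$. If $W$ is a bundle of rank $l$ over $M$,
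then the odd fibre preserving maps $S(V)\to W$ correspond to the sections of
$L\otimes W$, and $w_l(L\otimes W)=\sum_{i=0}^l w_i(W)t^{l-i}$.

\item Let $k\ge 2$, and let $Z$ be the quotient of $S^{k-1}\times Y\times Y$ by
the free involution $(v,\beta,\beta')\mapsto(-v,\beta',\beta)$. Let
$a\in H^1(Z)$ be the pull-back of the generator of $H^1(\rr P^{k-1})$. Then
$H^*(Z)$ is spanned by the image of the transfer
$\tr\colon H^*(S^{k-1}\times Y\times Y)\to H^*(Z)$ and by the classes $a^iP(x)$,
where $i\ge 0$ and $x\in H^*(Y)$ is homogeneous. Here
$P\colon H^j(Y)\to H^{2j}(Z)$ is Steenrod's external square; it satisfies
$P(0)=0$ and $P(xx')=P(x)P(x')$. The transfer commutes with the Steenrod
squares, and so $\tr(z)^2=\tr(z^2)$.
\end{enumerate}

\section{Three lemmas}
The first lemma contains the staircase construction.

\begin{lemma}\label{l1}
Let $G_1,\ldots,G_m\colon I^2\to\rr^N$ be continuous, and let $\ep>0$. Then
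there are continuous functions $s_1,\ldots,s_{m+2}\colon I\to\rr$ and
$\lambda_1,\ldots,\lambda_m\colon I\to I$ with $\sum\lambda_q=1$, and continuous
curves $\gamma_1,\ldots,\gamma_{m+2}\colon\rr\to\rr^N$, with the following
property. If $t\in I^m$, $y\in I$ and $z=\sum_{q=1}^m\lambda_q(y)t_q$, then
\begin{equation}\label{e2}
\sum_{q=1}^m\gamma_q(t_q+s_q(y))+\gamma_{m+1}(z+s_{m+1}(y))
+\gamma_{m+2}(z+s_{m+2}(y))
\end{equation}
is at distance less than $\ep$ from $\sum_{q=1}^m G_q(t_q,y)$.
\end{lemma}

\begin{proof}
Extend each $G_q$ continuously to $\rr\times I$ so that it vanishes outside
$(-1,2)\times I$. Put $\delta=\ep/(m+1)$, and choose an integer $K\ge 1$ such
that $|G_q(w,y)-G_q(w,y')|<\delta$ for all $q$ and $w$ whenever
$|y-y'|\le 1/K$. Let $H_{q,i}(w)=G_q(w,i/K)$ for $0\le i\le K$.

Divide $I$ into equal closed intervals $J_1,\ldots,J_{mK}$, numbered from left
to right. Every index $l$ can be written uniquely as $l=(i-1)m+q$ with
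$1\le i\le K$ and $1\le q\le m$, and then $J_l\subset[(i-1)/K,i/K]$. For this
$l$ we put $H_l^-=H_{q,i-1}$ and $H_l^+=H_{q,i}$. The curves are defined by
\begin{align*}
\gamma_q(w)&=\sum_{i=0}^K H_{q,i}(w-4i)\qquad(1\le q\le m),\\
\gamma_{m+1}(w)&=-\sum_{l=1}^{mK}\bigl(H_l^-(w-12l)+H_l^+(w-12l-4)\bigr),\\
\gamma_{m+2}(w)&=\sum_{l=1}^{mK}H_l^-(w-8l).
\end{align*}

Fix $l=(i-1)m+q$. We define the other functions on $J_l$, which is the $i$th
gap of the staircase $s_q$. For $1\le j<q$ let $s_j=4i$, and for $q<j\le m$ let
$s_j=4(i-1)$. Divide $J_l$ into four equal parts, and on each part let $\theta$
be the affine function of $y$ that increases from $0$ to $4$. The functions
$s_q$, $s_{m+1}$, $s_{m+2}$ are given by the table below. Its last column
specifies the $\lambda_j$; there $q'=q+1$ if $q<m$, and $q'=1$ if $q=m$.
$$
\begin{array}{c|c|c|c|c}
\text{part}&s_q-4(i-1)&s_{m+1}-12l&s_{m+2}-8l&z\\ \hline
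1&0&\theta-4&\theta-4&t_q\\
2&\theta&\theta&0&t_q\\
3&4&\theta+4&\theta&t_q\\
4&4&8&4&(1-\frac{\theta}{4})t_q+\frac{\theta}{4}t_{q'}
\end{array}
$$
The definitions agree at the common endpoints of the parts. They also agree at
the common endpoint of $J_l$ and $J_{l+1}$, since $12l+8=12(l+1)-4$ and
$8l+4=8(l+1)-4$. So all these functions are continuous on $I$.

Let $y\in J_l$ and $t\in I^m$; then $z\in I$. If $j\le m$ and $j\ne q$, then the
$j$th term of \eqref{e2} is $H_{j,i}(t_j)$ or $H_{j,i-1}(t_j)$, and so it is
within $\delta$ of $G_j(t_j,y)$. Let $R$ be the sum of the three remaining
terms. Since every $H_{j,i}$ vanishes outside $(-1,2)$, we have
\begin{align*}
\gamma_q(w+4(i-1))&=H_l^-(w)+H_l^+(w-4)&&(0\le w\le 5),\\
\gamma_{m+1}(w+12l)&=-H_l^-(w)-H_l^+(w-4)&&(-4\le w\le 9),\\
\gamma_{m+2}(w+8l)&=H_l^-(w)&&(-4\le w\le 5).
\end{align*}
On part 1 the terms with indices $m+1$ and $m+2$ cancel, and $R=H_l^-(t_q)$. On
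part 2 the terms with indices $q$ and $m+1$ cancel, and again $R=H_l^-(t_q)$. On
part 3 we get
$$R=H_l^+(t_q)-H_l^+(t_q+\theta)+H_l^-(t_q+\theta),$$
which is within $\delta$ of $H_l^+(t_q)$. On part 4 the last two terms vanish,
and $R=H_l^+(t_q)$. In every case $|R-G_q(t_q,y)|<2\delta$. The total error is
therefore less than $(m+1)\delta=\ep$.
\end{proof}

If $E\to B$ is a finite covering with fibres $E_\beta$, then its
\emph{permutation bundle} is the vector bundle over $B$ whose fibre at $\beta$
consists of the functions $E_\beta\to\rr$.

\begin{lemma}\label{l2}
Let $k\ge 2$ be a power of two. There are a closed connected smooth manifold
$B$, a $k$-sheeted covering $E\to B$, and a continuous map $c\colon E\to\rr^k$
with $|c|\le 2$, such that $c$ is injective on every fibre and the permutation
bundle $\xi$ satisfies
\begin{equation}\label{e3}
w(\xi)^k=1,\qquad w_k(\xi)=0,\qquad w_{k-1}(\xi)^{k-1}\ne 0.
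\end{equation}
\end{lemma}

\begin{proof}
We define $2^s$-sheeted coverings $\rho_s\colon E_s\to B_s$ and smooth maps
$c_s\colon E_s\to\rr^k$ by induction. Let $E_0$ and $B_0$ be points, and let
$c_0=0$. Let $B_{s+1}$ be the manifold $Z$ of (T3) with $Y=B_s$, and put
$E_{s+1}=S^{k-1}\times E_s\times B_s$ and
$$\rho_{s+1}(v,e,\beta')=[v,\rho_s(e),\beta'],\qquad
c_{s+1}(v,e,\beta')=v+\tfrac14c_s(e).$$
The fibre over $[v,\beta,\beta']$ consists of a copy of $\rho_s^{-1}(\beta)$, on
which $c_{s+1}=v+c_s/4$, and a copy of $\rho_s^{-1}(\beta')$, on which
$c_{s+1}=-v+c_s/4$. It follows by induction that $|c_s|\le 2$, that $c_s$ is
injective on each fibre, and that its sum over each fibre is zero. Also, $B_s$
is closed and connected, and its dimension is $(k-1)(2^s-1)$. Let $\xi_s$ be the
permutation bundle. We take $B=B_s$, $E=E_s$ and $c=c_s$ with $2^s=k$.

\medskip\noindent
{\it Proof of $w(\xi)^k=1$.} Since $k$ is a power of two, the map
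$x\mapsto x^k$ is additive. So it is enough to show that $x^k=0$ for every
homogeneous $x\in H^*(B_s)$ of positive degree. This is trivial for $s=0$.
Suppose it holds for $s$, and consider the spanning classes of positive degree
given by (T3). We have $(a^iP(x))^k=a^{ik}P(x^k)=0$, because $a^k=0$, and
because $x$ has positive degree if $i=0$. By the K\"unneth formula and the
induction hypothesis, $z^k=0$ for every
$z\in H^*(S^{k-1}\times B_s\times B_s)$ of positive degree. Hence
$\tr(z)^k=\tr(z^k)=0$, and the induction is complete.

\medskip\noindent
{\it Proof of the other two relations.} The constant function $1$ is a section
of $\xi$ without zeros, so $w_k(\xi)=0$. Let $\xi_s^0\subset\xi_s$ consist of
the functions with sum zero. It has rank $2^s-1$, and $w(\xi_s^0)=w(\xi_s)$.
Let $p\colon\rr^k\to\rr^{k-1}$ omit the last coordinate. The restrictions of
$p\circ c_s$ to the fibres form a smooth section $\sigma_s$ of
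$\xi_s^0\otimes\rr^{k-1}$, a bundle whose rank is $\dim B_s$.

We claim that $\sigma_s$ has exactly one zero $\beta_s$, and that it is
transversal. This is trivial for $s=0$. The value of $\sigma_{s+1}$ at
$[v,\beta,\beta']$ is the pair of functions
$$\bigl(p(v)+\tfrac14\sigma_s(\beta),\ -p(v)+\tfrac14\sigma_s(\beta')\bigr).$$
Since $\sigma_s(\beta)$ and $\sigma_s(\beta')$ have sum zero, the pull-back of
$\sigma_{s+1}$ to $S^{k-1}\times B_s\times B_s$ is carried by a bundle
isomorphism to the section $(p(v),\sigma_s(\beta),\sigma_s(\beta'))$. By the
induction hypothesis this section has exactly two zeros, both transversal: $v$
is one of the two poles of the sphere, and $\beta=\beta'=\beta_s$. They give
the same point of $B_{s+1}$, which proves the claim.

By (T1), the top class of $\xi_s^0\otimes\rr^{k-1}$ is not zero. For $2^s=k$
this class is $w_{k-1}(\xi)^{k-1}$.
\end{proof}

\begin{lemma}\label{l3}
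Let $k\ge 2$ be a power of two. Then the set of all continuous maps
$I^k\to\rr^{2k-2}$ is not sufficient.
\end{lemma}

\begin{proof}
We may replace $I^k$ by $Q=[-3,3]^k$. Let $B$, $E$, $c$ and $\xi$ be as in
Lemma \ref{l2}. By compactness there is an $\eta\in(0,1)$ such that
$|c(e)-c(e')|>2\eta$ whenever $e\ne e'$ lie in the same fibre. Put
$V=\xi\otimes\rr^k$. A point of $S(V)$ over $\beta$ is a function
$d\colon E_\beta\to\rr^k$ with $\sum_e|d(e)|^2=1$. To such a point we assign
the points $x_e^\pm=c(e)\pm\eta\,d(e)$ of $Q$ and the signed measure
$$\nu_d=\sum_{e\in E_\beta}\bigl(\delta_{x_e^+}-\delta_{x_e^-}\bigr).$$
The closed balls of radius $\eta$ about the points $c(e)$ are disjoint, and
some $d(e)$ is not zero. Therefore $\nu_d\ne 0$.

Let $F\colon Q\to\rr^N$ be the map whose coordinates are the monomials of degree
less than $2k$. As $\nu_d$ has at most $2k$ atoms, some polynomial of degree
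less than $2k$ vanishes at all of them but one. Hence $\int F\,d\nu_d\ne 0$.
This integral is a continuous function of $d$ on the compact space $S(V)$, and
so there is a $\kappa>0$ such that
\begin{equation}\label{e4}
\left|\int F\,d\nu_d\right|\ge\kappa\qquad(d\in S(V)).
\end{equation}

Now let $u_1,\ldots,u_{2k-2}\in C(Q)$ be arbitrary. We show that some
$d\in S(V)$ satisfies
\begin{align}
u_q(x_e^+)-u_q(x_e^-)&=0&&(1\le q\le k-1,\ e\in E_\beta),\label{e5}\\
\sum_{e\in E_\beta}\bigl(u_q(x_e^+)^i-u_q(x_e^-)^i\bigr)&=0
&&(k\le q\le 2k-2,\ 1\le i\le k).\label{e6}
\end{align}
The left hand sides are continuous and odd in $d$. They define an odd fibre
preserving map from $S(V)$ to the direct sum $W$ of $k-1$ copies of $\xi$ and
$k(k-1)$ trivial line bundles. By (T1) and (T2), it is enough to show that the
top class of $L\otimes W$ is not zero.

Write $w_i=w_i(\xi)$. The bundle $V$ has rank $k^2$, and $w(V)=w(\xi)^k=1$ by
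\eqref{e3}. So the relation in (T2) reads $t^{k^2}=0$. Since $w_k=0$, the top
class of $L\otimes W$ is
\begin{align*}
\left(\sum_{i=0}^{k-1}w_it^{k-i}\right)^{k-1}t^{k(k-1)}
&=\bigl(w_{k-1}+w_{k-2}t+\ldots+t^{k-1}\bigr)^{k-1}t^{k^2-1}\\
&=w_{k-1}^{k-1}\,t^{k^2-1}.
\end{align*}
This is not zero, because $w_{k-1}^{k-1}\ne 0$ and $t^{k^2-1}$ belongs to a
basis of $H^*(\mathbb P(V))$ over $H^*(B)$. Thus \eqref{e5} and \eqref{e6} have
a solution $d$.

A list of $k$ real numbers is determined, up to order, by its first $k$ power
sums. So for every $q\le 2k-2$ the lists $(u_q(x_e^+))_e$ and $(u_q(x_e^-))_e$
coincide up to order. Consequently $\int S\,d\nu_d=0$ for every superposition
$S$ with inner map $(u_1,\ldots,u_{2k-2})$. By \eqref{e4} we obtain
$\|F-S\|\ge\kappa/(2k)$, and this bound does not depend on the inner map.
\end{proof}

\section{Proof of Theorem \ref{t1}}
Let $U$ be a set of continuous maps $I^n\to\rr^m$. We denote by $U^+$ the set
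of maps $I^{n+1}\to\rr^{m+2}$ of the form
\begin{equation}\label{e7}
(x,y)\mapsto\bigl(t_1+s_1(y),\ldots,t_m+s_m(y),\ z+s_{m+1}(y),\
z+s_{m+2}(y)\bigr),
\end{equation}
where $t_q=au_q(x)+b$ for some $u\in U$, $a>0$ and $b\in\rr$, the functions
$s_q$ and $\lambda_q$ are continuous, $\sum\lambda_q=1$, and
$z=\sum_{q=1}^m\lambda_q(y)t_q$.

\begin{lemma}\label{l4}
If $U$ is sufficient, then so is $U^+$.
\end{lemma}

\begin{proof}
Let $F\colon I^{n+1}\to\rr^N$ be continuous, and let $\ep>0$. Choose $J$ such
that $|F(x,y)-F(x,y')|<\ep$ whenever $|y-y'|\le 1/J$. We apply the hypothesis to
the map $x\mapsto(F(x,j/J))_{j=0}^J$ from $I^n$ to $\rr^{N(J+1)}$. This gives a
single $u\in U$ and curves $\gamma_{q,j}$ such that
$$\left|F(x,j/J)-\sum_{q=1}^m\gamma_{q,j}(u_q(x))\right|<\ep
\qquad(x\in I^n,\ 0\le j\le J).$$
Choose $a>0$ and $b$ such that $t_q=au_q(x)+b\in I$ for all $q$ and $x$. Put
$G_q(w,j/J)=\gamma_{q,j}((w-b)/a)$, and extend $G_q$ to $I^2$ by linear
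interpolation in the second variable. Then
$|F(x,y)-\sum_qG_q(t_q,y)|<2\ep$ on $I^{n+1}$. By Lemma \ref{l1}, $F$ is within
$3\ep$ of a superposition with an inner map of the form \eqref{e7}.
\end{proof}

\noindent
{\it Proof of} (i). Let $U_1$ consist of the inclusion $I\to\rr$, which is
plainly sufficient, and put $U_{n+1}=U_n^+$. By Lemma \ref{l4}, $U_n$ is a
sufficient set of maps $I^n\to\rr^{2n-1}$. We show by induction that each member
of $U_n$ is a composition of layers between spaces of dimension at most $2n-1$,
the number of layers depending only on $n$. This is clear for $n=1$.

Assume it for $n$, put $m=2n-1$, and consider a map \eqref{e7} with $u\in U_n$.
We carry $y$ along as an additional coordinate through the layers of $u$. One
more layer then produces the point $(t_1,\ldots,t_m,y,0)\in\rr^{m+2}$. Denote
the last coordinate of $\rr^{m+2}$ by $z$. For $q=1,\ldots,m$ we apply the
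following two layers one after the other; they leave the coordinates not shown
unchanged:
\begin{align*}
(t_q,z)&\mapsto\bigl(t_q+\lambda_q(y),\
z-\tfrac12t_q^2-\tfrac12\lambda_q(y)^2\bigr),\\
(t_q,z)&\mapsto\bigl(t_q-\lambda_q(y),\ z+\tfrac12t_q^2\bigr).
\end{align*}
Their composition preserves $t_q$ and adds $\lambda_q(y)t_q$ to $z$. After these
$2m$ layers we have $z=\sum\lambda_q(y)t_q$, and a final layer gives \eqref{e7}.
All the dimensions involved are at most $m+2=2(n+1)-1$, which completes the
induction.

The map $(t_q)\mapsto\sum\gamma_q(t_q)$ is also a layer. So every superposition
with inner map in $U_n$ is a network of width $2n-1$, and (i) follows. Note
that $z=t_1$ when $m=1$. After an affine change of variable in the outer
functions, this gives the three-term approximation on the square stated in the
introduction.

\bigskip\noindent
{\it Proof of} (ii). Suppose that the set of continuous maps
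$I^n\to\rr^{2n-2}$ is sufficient. Choose a power of two $k\ge n$. Applying
Lemma \ref{l4} $k-n$ times, we obtain a sufficient set of continuous maps
$I^k\to\rr^{2k-2}$. This contradicts Lemma \ref{l3}.

Hence there is an $N$ for which the superpositions with $2n-2$ terms are not
dense in $C(I^n,\rr^N)$. The complement of their closure is a nonempty open
set, so by the Weierstrass theorem it contains a polynomial map.
\hfill$\square$

\section{Proof of Theorem \ref{t2}}
We write the points of $I^n$ as $(x,y)$, where $x\in I^{n-1}$ and $y\in I$. First
we show that the sections $f_0(\cdot,y)$ span a dense subspace of $C(I^{n-1})$.
Let $\mu$ be a finite signed measure on $I^{n-1}$ that annihilates all of them,
and put $\mu_\alpha=\int x^\alpha\,d\mu$ for every multi-index $\alpha$. Then
$$\sum_\alpha\frac{\mu_\alpha}{\alpha!}\,
y^{\alpha_1\pi+\ldots+\alpha_{n-1}\pi^{n-1}}=0\qquad(0<y\le 1),$$
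where $\sum|\mu_\alpha|/\alpha!<\infty$. The exponents are distinct, since $\pi$
is transcendental, and only finitely many of them lie below any given bound. If
some $\mu_\alpha$ were not zero, we could divide by the lowest power of $y$ that
occurs and let $y\to 0$, getting a contradiction. So all the moments of $\mu$
vanish, and $\mu=0$. The Hahn--Banach theorem gives the density.

Suppose that $f_0$ lies in the closure of $\Sigma_m$. Let
$F\colon I^{n-1}\to\rr^N$ be continuous, and let $\ep>0$. By the previous
paragraph there are points $y_1,\ldots,y_J\in I$ and vectors
$a_1,\ldots,a_J\in\rr^N$ with $\|F-\sum_ja_jf_0(\cdot,y_j)\|<\ep$. Choose a
function $S$ of the form \eqref{e1} such that $\|f_0-S\|\sum_j|a_j|<\ep$. Then
$F$ is within $2\ep$ of $\sum_ja_jS(\cdot,y_j)=\sum_{q=1}^m\gamma_q\circ u_q$,
where
$$u_q(x)=\sum_{p=1}^{n-1}\phi_{q,p}(x_p),\qquad
\gamma_q(w)=\sum_{j=1}^Ja_j\,g_q\bigl(w+\phi_{q,n}(y_j)\bigr).$$
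Thus every such $F$ is a uniform limit of superpositions with $m$ terms. Since
$m\le 2(n-1)-2$ and $n-1\ge 2$, this contradicts Theorem \ref{t1}(ii).

Finally, let $f\in C(I^n)$ and $\ep>0$. Let $A(x)=rx$, where $r\in(0,1)$ is so
small that $|f-f(0)|<\ep/2$ on the cube $A(I^n)$, and choose $\eta>0$ with
$\eta\|f_0\|<\ep/2$. By the Tietze theorem there is an $f_1\in C(I^n)$ such that
$\|f_1-f\|<\ep$ and $f_1\circ A=f(0)+\eta f_0$. The set $\Sigma_m$ is invariant
under composition with $A$, addition of constants and multiplication by
constants. So if $f_1$ belonged to the closure of $\Sigma_m$, then $f_0$ would
belong to it too. Hence this closure has empty interior. \hfill$\square$

\end{document}
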